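\documentclass[a4paper,10pt,fleqn]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\R^d}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tb}{\overline{\T}}
\newcommand{\fL}{\mathcal{L}}
\newcommand{\dt}{\partial_t}
\newcommand{\PX}{\mathcal{P}(\X)}
\newcommand{\cF}{\mathfrak{f}}
\newcommand{\cG}{\mathfrak{g}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
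\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\step}[2]{\par\smallskip$\diamond$ \textit{Step #1. #2.}}
\newcommand{\prt}[1]{\par\smallskip$\diamond$ \textit{Part} (\textit{#1}).}
\renewcommand{\labelenumi}{\textup{(\textit{\roman{enumi}})}}

\title[Fully nonlinear mean field games with general diffusions]{Fully nonlinear parabolic mean field games with general L\'evy diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study fully nonlinear mean field games in which the players control the time change rate of a L\'evy process. We prove existence and uniqueness of classical--very weak solutions with no assumption of ellipticity, order, or scaling on the generator. In their place we require the sector condition, which every symmetric L\'evy operator satisfies, and a Hamiltonian with positive derivative. Counterexamples show that neither hypothesis can be dropped. For smoother couplings we obtain strong--very weak solutions for every L\'evy operator and every convex non-decreasing $C^1$ Hamiltonian, together with uniqueness criteria. The main tool is a H\"older estimate for the time derivative of the value function which uses no smoothing in space.
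\end{abstract}

\maketitle

\section{Introduction}

In this paper we prove well-posedness results for fully nonlinear mean field games driven by general, possibly degenerate, L\'evy processes. Mean field games go back to Lasry--Lions \cite{LL} and Huang--Malham\'e--Caines \cite{HMC}. They describe equilibria of large populations through a value function $u$ and a distribution of players $m$. If each player chooses the speed at which her own copy of a L\'evy process is run, then $u$ and $m$ solve
\begin{equation}\label{eq:mfg}
\left\{\begin{aligned}
-\dt u&=F(\fL u)+\cF(m)&&\text{on }\T\times\X,&\qquad u(T)&=\cG(m(T)),\\
\dt m&=\fL^*(F'(\fL u)\,m)&&\text{on }\T\times\X,& m(0)&=m_0,
\end{aligned}\right.
\end{equation}
where $\T=(0,T)$, $\fL$ is the generator of the process, and $F$ is convex and non-decreasing.

This model is due to Chowdhury, Jakobsen, and Krupski \cite{CJK}. Their general theorem \cite[Theorem 2.9]{CJK} is conditional: it assumes classical solvability of the first equation, with estimates, and uniqueness for the second. They verify these conditions when $F'\geq\kappa>0$ and $\fL$ is either uniformly elliptic of second order, or comparable to a fractional Laplacian with a H\"older density. In the latter case they also need $F\in C^{2,1}$. In \cite{CJK2} they allow degenerate $F$ and $\fL$, but obtain existence only for operators of order less than one, and uniqueness only for orders below about $0.31$. Other PDE results on controlled diffusions concern uniformly elliptic second order problems \cite{AP,IR,SS}. For probabilistic approaches with degenerate Brownian noise, see \cite{Lacker,BHTY}.

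Our first objective is to remove the ellipticity of $\fL$. In Theorem \ref{thm:A} we assume only that its symbol $\psi$ satisfies the sector condition $|\Im\psi|\leq\Lambda(1+\Re\psi)$. This covers all symmetric L\'evy operators, of any order and however singular or degenerate, as well as both classes treated in \cite{CJK}.

The difficulty is to show that $\fL u$ is continuous. The Krylov--Safonov and Schauder theories \cite{KS,Wang,DJZ} need ellipticity, and for general symmetric operators the equation for $\fL u$ has been studied in the class of bounded distributional solutions \cite{dTEJ}. We use instead that $\dt u$ is almost a martingale along optimal paths. If its oscillation in time does not decrease from one scale to the next, then two such paths run at nearly constant speeds and carry different values of $\dt u$. At most scales the sector condition forces the laws of these paths to overlap, which is a contradiction. The overlap lemma is a quantitative form of the strict positivity of holomorphic positive semigroups \cite{MR}. The choice of doubling scales from a polynomial bound is a familiar device, cf.~\cite{CM}.

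Our second objective is to find out what happens for \emph{all} $\fL$ and $F$. Classical well-posedness is then false (Theorem \ref{thm:C}). Both existence and uniqueness fail for every non-constant convex $F$ whose derivative has a zero, and a drift which is not dominated by the noise can produce shocks. Nevertheless, for smoother couplings, solutions with bounded $\fL u$ and an $m$-a.e.\ continuous feedback $F'(\fL u)$ always exist (Theorem \ref{thm:B}).

The main new results are thus:
\begin{enumerate}
\item Classical well-posedness of \eqref{eq:mfg} under the sector condition, with the optimal non-degeneracy condition $F'>0$.
\item Existence for every L\'evy operator and every convex non-decreasing $F\in C^1$. Uniqueness for every L\'evy operator if the monotonicity is strict, or if $F'$ is positive and locally Lipschitz and $m_0$ has a density.
\item The H\"older estimate of Theorem \ref{thm:hjb}, which needs neither ellipticity of $\fL$ nor convexity of $F$.
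\item Uniqueness for the Fokker--Planck equation with a positive H\"older coefficient under the sector condition (Theorem \ref{thm:fp}). The result of \cite{DGPR} for general generators needs a coefficient which is Lipschitz in time.
\end{enumerate}

Section \ref{sec:main} states the assumptions and results. Section \ref{sec:prelim} collects facts on L\'evy operators and proves two lemmas on transition densities. Sections \ref{sec:hjb} and \ref{sec:fp} treat the two equations separately, and Section \ref{sec:mfg} treats the system. The counterexamples are in Appendix \ref{app}.

\section{Main results}\label{sec:main}

\subsection{Assumptions and solution concepts}
Let $\PX$ be the space of probability measures with the topology of weak convergence, and write $m[\phi]=\int\phi\,dm$. We denote by $\|\cdot\|_\alpha$ the norm of bounded $\alpha$-H\"older functions on $\X$.
\begin{description}
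\item[(L)] For $c\in\X$, $a\in\R^{d\times d}$, and a measure $\nu\geq0$ with $\int(1\wedge|z|^2)\,\nu(dz)<\infty$,
\[
\fL\phi=c\cdot\nabla\phi+\tr(aa^TD^2\phi)+\int\big(\phi(\cdot+z)-\phi-\mathbf 1_{|z|<1}\,z\cdot\nabla\phi\big)\,\nu(dz).
\]
\end{description}
Let $X$ be the L\'evy process generated by $\fL$, with $X_0=0$. Its symbol $\psi$ is given by $\E e^{i\xi\cdot X_s}=e^{-s\psi(\xi)}$. The \emph{sector condition} reads:
\begin{description}
\item[(Sec)] There is $\Lambda\geq1$ such that $|\Im\psi(\xi)|\leq\Lambda(1+\Re\psi(\xi))$ for all $\xi\in\X$.
\end{description}
We always take $\Lambda$ so large that also $|\psi(\xi)|\leq\Lambda(1+|\xi|^2)$. The next assumptions are those of \cite{CJK}, except that (A1) does not include H\"older continuity of $F'$.
\begin{description}
\item[(A1)] $F\in C^1(\R)$ and $F'\geq0$.
\item[(A2)] $F$ is convex.
\item[(A3)] $m_0\in\PX$.
\item[(A4)] $\cF:C(\Tb,\PX)\to C_b(\T\times\X)$ and $\cG:\PX\to C_b(\X)$ are continuous.
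\item[(A5)] For all $m_1,m_2$ in the respective domains,
\[
(m_1-m_2)[\cG(m_1)-\cG(m_2)]\leq0,\qquad\int_0^T(m_1-m_2)[\cF(m_1)-\cF(m_2)]\,dt\leq0.
\]
\end{description}
We call $\cF$ \emph{strictly monotone} if the last inequality is strict for $m_1\neq m_2$.

Problem \eqref{eq:mfg} consists of a Hamilton--Jacobi--Bellman and a Fokker--Planck equation,
\begin{align}
-\dt u&=F(\fL u)+f,&u(T)&=g,\label{eq:hjb}\\
\dt m&=\fL^*(bm),&m(0)&=m_0.\label{eq:fp}
\end{align}
Since $\fL$ may be degenerate, $u$ need not be differentiable in $x$. For bounded $\phi$ we therefore understand $\fL\phi$ as the distribution $\varphi\mapsto\int\phi\,\fL^*\varphi\,dx$. This makes sense because $\fL^*\varphi\in L^1$ for $\varphi\in C_c^\infty$.

\begin{definition}
Let $u\in C_b(\Tb\times\X)$ and $u(T)=g$. Then $u$ is a \emph{classical} solution of \eqref{eq:hjb} if $\dt u$ and $\fL u$ are continuous on $\T\times\X$ and satisfy the equation. It is a \emph{strong} solution if they belong to $L^\infty$ and satisfy the equation a.e.

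For a bounded Borel function $b$, a curve $m\in C(\Tb,\PX)$ is a \emph{very weak} solution of \eqref{eq:fp} if, for all $t\in\Tb$ and $\phi\in C_c^\infty(\Tb\times\X)$,
\begin{equation}\label{eq:weak}
m(t)[\phi(t)]-m_0[\phi(0)]=\int_0^tm(s)[\dt\phi+b\fL\phi]\,ds.
\end{equation}
\end{definition}

\begin{definition}
Let $(f,g)=(\cF(m),\cG(m(T)))$. The pair $(u,m)$ is
\begin{enumerate}
\item a \emph{classical--very weak} solution of \eqref{eq:mfg} if $u$ is a classical solution of \eqref{eq:hjb}, $b=F'(\fL u)$ is bounded, and $m$ is a very weak solution of \eqref{eq:fp};
\item a \emph{strong--very weak} solution if $u$ is the smallest strong solution of \eqref{eq:hjb}, and $m$ is a very weak solution of \eqref{eq:fp} for a bounded Borel function $b$ which equals $F'(\fL u)$ a.e.\ and is continuous at $m(t,dx)\,dt$-almost every point.
\end{enumerate}
\end{definition}

The first notion is that of \cite{CJK}. In the second, the continuity requirement ensures that $u$ determines the feedback $m$-a.e., even if $m$ is singular.

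It remains to describe the regularity of the couplings. For $\alpha\in(0,1]$ and $M\geq0$, let $\cR_0(\alpha,M)$ be the set of pairs $(f,g)$ of continuous functions with
\[
\sup_t\|f(t)\|_\alpha,\ \|\dt f\|_\infty,\ \|g\|_\alpha,\ \|\fL g\|_\infty\leq M.
\]
Let $\cR_1(\alpha,M)$ be the subset where also $\|\fL f\|_\infty,\|\dt\fL f\|_\infty,\|\fL^2g\|_\infty\leq M$. We will also use the bound
\begin{equation}\label{eq:R}
\|\fL g\|_\infty+T\|\fL f\|_\infty\leq R.
\end{equation}
For $K\geq0$, let $\cS_K$ be the set of $m\in C(\Tb,\PX)$ with $m(0)=m_0$ and
\[
|(m(t)-m(s))[\phi]|\leq K|t-s|\,\|\fL\phi\|_\infty\qquad\text{for all }s,t\in\Tb,\ \phi\in C_b^2(\X).
\]
Put $\mathcal D_K=\{(\cF(m),\cG(m(T))):m\in\cS_K\}$.
\begin{description}
\item[(R)] There are $\alpha,M$ such that $\mathcal D_K\subset\cR_0(\alpha,M)$ for every $K$.
\item[(R$'$)] There are $\alpha,R$ such that, for every $K$, the elements of $\mathcal D_K$ satisfy \eqref{eq:R} and $\mathcal D_K\subset\cR_0(\alpha,M_K)$ for some $M_K$.
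\item[(R$''$)] (R$'$) holds with $\cR_1$ in place of $\cR_0$.
\end{description}
For example, (R$''$) holds for $\cF(m)(t)=k_1*m(t)$ and $\cG(m)=k_2*m$ with $k_1,k_2\in C_b^4(\X)$.

\subsection{Well-posedness under the sector condition}

\begin{theorem}\label{thm:A}
Assume \textup{(L), (Sec), (A1), (A3)}, and $F'>0$. Assume either \textup{(R)} and $F(\R)=\R$, or \textup{(R$'$)}.
\begin{enumerate}
\item If \textup{(A4)} holds, then \eqref{eq:mfg} has a classical--very weak solution. Moreover, $\dt u$ and $\fL u$ are bounded, and H\"older continuous on $[0,t]\times\X$ for every $t<T$.
\item If \textup{(A2), (A5)} hold and $F'$ is locally H\"older continuous, then \eqref{eq:mfg} has at most one classical--very weak solution.
\end{enumerate}
\end{theorem}

\begin{remark}
(\textit{a}) Theorem \ref{thm:A} contains \cite[Theorems 2.6 and 2.8]{CJK}. There $F'\geq\kappa>0$, so $F(\R)=\R$, and $|\psi|\leq C(1+|\xi|^{2\sigma})\leq C'(1+\Re\psi)$ for some $\sigma\in(0,1]$. The range condition of \cite{CJK} is imposed on all $\frac12$-H\"older curves, and these include $\cS_K$ by Lemma \ref{lem:SK}. It does not list a H\"older bound on $g$, but this follows from the bounds on $g$ and $\fL g$. Indeed, after adding a bounded operator, $\fL$ is the sum of a L\'evy operator and a positive multiple of $-(-\Delta)^\sigma$, so the resolvent maps $L^\infty$ into a H\"older space. Even for these operators, we no longer need convexity for existence, or $F\in C^{2,1}$ in the nonlocal case.

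(\textit{b}) New cases include $\tr(aa^TD^2)$ with any matrix $a$, sums $-\sum_{i\leq k}(-\partial_i^2)^{\sigma_i}$ with $k\leq d$, and all symmetric measures $\nu$, atomic ones included. Under (R$'$) we may take $F(z)=e^z$.
\end{remark}

\subsection{Well-posedness for arbitrary operators and degenerate Hamiltonians}

\begin{theorem}\label{thm:B}
Assume \textup{(L), (A1), (A2), (A3), (R$''$)}.
\begin{enumerate}
\item If \textup{(A4)} holds, then \eqref{eq:mfg} has a strong--very weak solution. If \textup{(Sec)} holds as well, then $\dt u$ and $F'(\fL u)$ are continuous on $\T\times\X$.
\item Let \textup{(A5)} hold. Suppose that $\cF$ is strictly monotone, or that $F'$ is positive and locally Lipschitz and $m_0$ is absolutely continuous. Then \eqref{eq:mfg} has at most one strong--very weak solution.
\end{enumerate}
\end{theorem}

The model problem of \cite{CJK2}, with $F(z)$ a multiple of $(z^+)^q$, $q>1$, and $\fL=-(-\Delta)^\sigma$, was solved there for $\sigma<\frac12$. By Theorem \ref{thm:B} it has a solution with continuous feedback for all $\sigma\in(0,1]$. For operators of low order, \cite{CJK2} allows rougher couplings and gives uniqueness in further cases, so its results are not contained in ours.

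\subsection{Sharpness}
Theorem \ref{thm:A} does not extend to the generality of Theorem \ref{thm:B}. In the next statement the couplings are independent of $m$ and satisfy (A4), (A5), (R), and (R$'$), and $T>0$ is arbitrary.

\begin{theorem}\label{thm:C}
Assume \textup{(A1), (A2)}.
\begin{enumerate}
\item Let $\fL=\Delta$ on $\R^3$. If $F$ is not constant and $F'$ has a zero, then there are data for which \eqref{eq:mfg} has no classical--very weak solution, and data for which it has more than one.
\item Let $F$ be strictly convex. Suppose that, for some unit vector $e$, the process $e\cdot X$ has bounded variation and non-zero drift. Then there are data for which \eqref{eq:mfg} has no classical--very weak solution.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus, for non-constant convex $F$, the condition $F'>0$ in Theorem \ref{thm:A} is necessary. Condition (Sec) is necessary among Brownian and symmetric stable processes with drift, that is, for
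\[
\psi(\xi)=-ic\cdot\xi+\int_{|\theta|=1}|\xi\cdot\theta|^{2\sigma}\mu(d\theta).
\]
Here (Sec) fails exactly when $c$ is outside the span of $\operatorname{supp}\mu$, or when $2\sigma<1$ and $c\neq0$. In both cases part (\textit{ii}) applies. We do not claim that (Sec) is necessary for every individual operator.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\X)$ and $\varrho_\eps$ for a standard mollifier. For $\phi$ defined on $\T\times\X$, we denote by $\phi^\eps(t,x)$, $t\leq T-\eps$, its mollification over $(t,t+\eps)\times B_\eps(x)$.

\subsection{L\'evy operators}
Fix a smooth function $\chi:\X\to[0,1]$ equal to $0$ on $B_1$ and to $1$ outside $B_2$, and let $\chi_k=\chi(\cdot/k)$. By Fourier inversion applied to $1-\chi_k$, we have $\|\fL\chi_k\|_\infty\to0$ as $k\to\infty$, and $\|\fL\chi_k\|_\infty\leq C(k,\Lambda,d)$ for each $k>0$. Dynkin's formula then gives
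\begin{equation}\label{eq:exit}
\PP\big(\sup\nolimits_{s\leq S}|X_s|>2k\big)\leq C(k,\Lambda,d)\,S.
\end{equation}

\begin{lemma}\label{lem:mp}
Let $z\in C_b(\Tb\times\X)$, with $\dt z$ and $\fL z$ continuous on $\T\times\X$. Let $a_1\geq0$ and $a_0$ be bounded functions. If $\dt z+a_1\fL z+a_0z\geq0$ and $z(T)\leq0$, then $z\leq0$.
\end{lemma}
\begin{proof}
After multiplying $z$ by $e^{\lambda t}$ we may assume $a_0\leq-1$. Suppose that $z(t_0,x_0)=\delta>0$ with $t_0\in\T$, and let $k>|x_0|$. For small $\eps$, the function $z*\varrho_\eps-\|z\|_\infty\chi_k$ attains its maximum over $[t_0,T]\times\X$ at a point with $|x|\leq2k$. At a limit point of these maxima we have $z\geq\delta$. Hence $t<T$, $\dt z\leq0$, and $\fL z\leq\|z\|_\infty\|\fL\chi_k\|_\infty$ there. This contradicts the inequality when $k$ is large.
\end{proof}

Consequently, two classical solutions of \eqref{eq:hjb} satisfy
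\begin{equation}\label{eq:stab}
\|u_1-u_2\|_\infty\leq T\|f_1-f_2\|_\infty+\|g_1-g_2\|_\infty,
\end{equation}
provided that the $\fL u_i$ are bounded, or that $F$ is convex and the $F'(\fL u_i)$ are bounded.

\begin{lemma}\label{lem:SK}
Identity \eqref{eq:weak} extends to all $\phi$ such that $\phi,\dt\phi,\nabla\phi,D^2\phi$ are bounded and continuous. In particular, solutions of \eqref{eq:fp} with $|b|\leq K$ belong to $\cS_K$. The set $\cS_K$ is convex and compact, and its elements are uniformly $\frac12$-H\"older in the bounded-Lipschitz norm.
\end{lemma}
\begin{proof}
For the first claim, test with mollifications of $(1-\chi_k)\phi$ and use dominated convergence. For $m\in\cS_K$ we have $m(t)[\chi_k]\leq m_0[\chi_k]+KT\|\fL\chi_k\|_\infty$, which gives tightness. Testing with Lipschitz functions mollified at scale $|t-s|^{1/2}$ gives the H\"older bound, as in \cite[Lemma 6.2]{CJK}. Since $\cS_K$ is closed and convex, the Arzel\`a--Ascoli theorem finishes the proof.
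\end{proof}

We call $\fL$ \emph{bounded} if $\fL\phi=\int(\phi(\cdot+z)-\phi)\,\nu(dz)$ with $\nu$ finite. Every L\'evy operator has bounded Yosida approximations $\fL_n=n(\Pi_n-1)$, where $\Pi_n=n(n-\fL)^{-1}$ is the convolution with a probability measure. We have $\fL_n\phi=\Pi_n\fL\phi$, so $\|\fL_n\phi\|_\infty\leq\|\fL\phi\|_\infty$. Hence all conditions on the data in Section \ref{sec:main} pass from $\fL$ to $\fL_n$. Also, $\fL_n\phi\to\fL\phi$ uniformly for $\phi\in C_b^\infty$, and $\fL_n^*\phi\to\fL^*\phi$ in $L^1$ for $\phi\in C_c^\infty$. The symbol $\psi_n=n\psi/(n+\psi)$ satisfies
\[
|\psi_n|\leq|\psi|,\qquad\Im\psi_n=\frac{n^2\Im\psi}{|n+\psi|^2},\qquad\Re\psi_n\geq\frac{n^2\Re\psi}{|n+\psi|^2}.
\]
So (Sec) passes to $\fL_n$ with the same $\Lambda$.

\subsection{Overlap of transition densities}\label{sec:overlap}
Assume (Sec) and fix $N\geq1$. Given $\ell\in(0,1]$ and $x_0\in\X$, let
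\begin{equation}\label{eq:Z}
Z_s=x_0+\sqrt{2\ell^N}\,G+X_s,
\end{equation}
where $G$ is a standard Gaussian vector independent of $X$. Let $p_s$ be the density of $Z_s$, which is smooth in $(s,x)$. Define the decreasing function
\[
H(\ell)=(2\pi)^{-d}\int_\X\exp\big(-\ell^N|\xi|^2-\tfrac\ell2\Re\psi(\xi)\big)\,d\xi,\qquad\ell>0.
\]
By Fourier inversion and Plancherel's theorem,
\begin{equation}\label{eq:H}
\|p_s\|_{L^2}^2\leq\|p_s\|_\infty\leq H(\ell)\quad\text{for }s\geq\ell/2,\qquad\|p_\ell\|_{L^2}^2\geq H(4\ell).
\end{equation}
Moreover, with $C=C(\Lambda,d)$,
\begin{equation}\label{eq:poly}
C^{-1}\leq H(\ell)\leq C\ell^{-Nd/2}\qquad\text{for }\ell\leq1.
\end{equation}
In the next two lemmas $H=H(\ell)$.

\begin{lemma}\label{lem:overlap}
For $\delta\in(0,1)$ and $A\geq1$ there is $c_0=c_0(\delta,A,\Lambda)>0$ with the following property. If $\varphi\geq0$, $\|\varphi\|_{L^2}^2\leq H$, and $\langle p_\ell,\varphi\rangle\geq\delta H$, then $\langle p_s,\varphi\rangle\geq c_0H$ for all $s\in[\ell,A\ell]$.
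\end{lemma}
\begin{proof}
By (Sec), $|\psi|e^{-\ell\Re\psi/2}\leq C_1/\ell$ with $C_1=C_1(\Lambda)$. Hence $\|\partial_sp_s\|_{L^2}\leq C_1\sqrt H/\ell$ for $s\geq\ell$. With $\theta=\delta/(4C_1)$, this gives $\langle p_s,\varphi\rangle\geq\delta H/2$ for $s\in[\ell,(1+2\theta)\ell]$.

Let $\underline p=\min\{p_s:\ell\leq s\leq(1+\theta)\ell\}$. Then $0\leq p_\ell-\underline p\leq\int_\ell^{(1+\theta)\ell}|\partial_sp_s|\,ds$, and so $\|p_\ell-\underline p\|_{L^2}\leq\delta\sqrt H/4$. Let $P_s$ be the convolution with the law of $X_s$, and put
\[
\Phi(\zeta)=H^{-1}\langle P_{\ell\zeta}\,\underline p,\varphi\rangle.
\]
In the sector $|\Im\zeta|<\Re\zeta/\Lambda$ we have $\Re(\zeta\psi)\geq-\Re\zeta$. Therefore $\Phi$ extends holomorphically to this sector, and
\[
|\Phi(\zeta)|\leq e^{\Re\zeta},\qquad\Phi(\theta)\geq\delta/2-\delta/4.
\]
By Montel's theorem and the identity theorem, there is $c_0>0$ such that every holomorphic function with these two properties has $\max_{[\lambda-\theta,\lambda]}|\Phi|\geq c_0$ for all $\lambda\in[2\theta,A]$.

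Let $s=(1+\lambda)\ell$ with such a $\lambda$. For $\zeta\in[\lambda-\theta,\lambda]$ we have $0\leq\underline p\leq p_{s-\ell\zeta}$, and hence $0\leq\Phi(\zeta)\leq H^{-1}\langle p_s,\varphi\rangle$.
\end{proof}

\subsection{Time changes}
Let $\fL$ be bounded, and let $b\in C(\Tb,C_b(\X))$ satisfy $\inf b>0$. Given $t_1\in[0,T)$, define $\tau$, until it reaches $T$, by
\begin{equation}\label{eq:tau}
\frac{d\tau_s}{ds}=\frac1{b(\tau_s,Z_s)},\qquad\tau_0=t_1.
\end{equation}
The path $Z$ is piecewise constant, so there is a unique solution by separation of variables. It is adapted to the usual filtration of $Z$. For $w\in C^1(\Tb,C_b(\X))$, Dynkin's formula says that
\begin{equation}\label{eq:dynkin}
w(\tau_s,Z_s)-\int_0^s\big(b^{-1}\dt w+\fL w\big)(\tau_{s'},Z_{s'})\,ds'\quad\text{is a martingale.}
\end{equation}
The next lemma compares a path of nearly constant speed with one of constant speed.

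\begin{lemma}\label{lem:speed}
In this setting assume \textup{(Sec)}. Let $0<\kappa\leq1\leq K$, $r\leq1$, $\ell=\kappa r$, $t_0+3r\leq T$, $t_1\in[t_0,t_0+r]$, $b_1\in[\kappa,K]$, and $\eta>0$. Let $E\subset[t_0,t_0+3r]\times\X$ be a closed set on which $|b-b_1|\leq\eta$. Suppose that the event
\[
\mathcal E=\{(\tau_s,Z_s)\in E\text{ whenever }\tau_s\leq t_0+3r\}
\]
has probability at least $1-\eta$. Put $J=(t_0+2r,t_0+3r)$ and $q(t)=p_{b_1(t-t_1)}$. Then
\[
\iint_{(J\times\X)\setminus E}q\,\phi\,dx\,dt\leq C(\kappa,K,\Lambda)\sqrt\eta\;rH
\]
for every continuous $\phi$ with $0\leq\phi\leq H$ and $\sup_t\int\phi(t,x)\,dx\leq1$.
\end{lemma}
\begin{proof}
The left side is at most $rH$, so we may assume that $\eta$ is small, in particular $\eta\leq\kappa/2$. By monotone convergence we may assume that $\phi$ has compact support in the open set $(J\times\X)\setminus E$. Let $\tilde b$ be the truncation of $b$ to $[b_1-\eta,b_1+\eta]$, and solve
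\[
\dt w+\tilde b\fL w=-\phi\quad\text{on }[t_0,t_0+3r],\qquad w(t_0+3r)=0,
\]
as an ordinary differential equation in $L^2\cap C_b$. By Lemma \ref{lem:mp}, $0\leq w\leq3rH$.

\step{1}{$L^2$ estimate}
Let $\|\cdot\|$ be the norm of $L^2((t_0,t_0+3r)\times\X)$, and write the equation as $\dt w+b_1\fL w=-\phi-(\tilde b-b_1)\fL w$. By (Sec), $\int_0^{3r}|\psi|e^{-b_1t\Re\psi}\,dt\leq C$. Duhamel's formula, Young's inequality in $t$, and Plancherel's theorem give $\|\fL w\|\leq C(\|\phi\|+\eta\|\fL w\|)$. For small $\eta$ we conclude that
\[
\|\fL w\|+\|\dt w\|\leq C\|\phi\|\leq C\sqrt{rH}.
\]
Let $t_*=t_1+\ell/b_1\leq t_0+2r$, so that $q(t_*)=p_\ell$. Integrating $\frac d{dt}\langle w,q\rangle=\langle\dt w+b_1\fL w,q\rangle$ over $[t_*,t_0+3r]$ and using \eqref{eq:H}, we get
\begin{equation}\label{eq:speed1}
\iint q\,\phi\,dx\,dt\leq\E w(t_*,Z_\ell)+C\eta rH.
\end{equation}

\step{2}{Optional stopping}
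Let $\varsigma$ be the first exit time of $(\tau_s,Z_s)$ from $E$. On $E$ we have $\tilde b=b$ and $\phi=0$, so $w(\tau_s,Z_s)$ stopped at $\varsigma$ is a non-negative martingale. On $\mathcal E$ we have $\tau_\varsigma=t_0+3r$ and $|d\tau/ds-1/b_1|\leq2\eta/\kappa^2$ up to $\varsigma$. Hence $\varsigma\geq\ell$ and $|\tau_\ell-t_*|\leq2\eta r/\kappa$ on $\mathcal E$. It follows that
\[
\E[w(\tau_\ell,Z_\ell);\mathcal E]\leq\E w(\tau_\varsigma,Z_\varsigma)\leq3\eta rH.
\]
By the Cauchy--Schwarz inequality, first in $t$ and then in $x$,
\[
\E\big[|w(t_*,Z_\ell)-w(\tau_\ell,Z_\ell)|;\mathcal E\big]\leq\sqrt{2\eta r/\kappa}\;\|\dt w\|\,\|p_\ell\|_{L^2}\leq C\sqrt\eta\,rH.
\]
The complement of $\mathcal E$ contributes at most $3\eta rH$ to \eqref{eq:speed1}.
\end{proof}

\section{Hamilton--Jacobi--Bellman equations}\label{sec:hjb}

\subsection{Bounded operators}

\begin{lemma}\label{lem:bounded}
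Let $\fL$ be bounded, and assume \textup{(A1)} and $(f,g)\in\cR_0(\alpha,M)$. Suppose that $F(\R)=\R$ or that \eqref{eq:R} holds. Then \eqref{eq:hjb} has a solution $u\in C^1(\Tb,C_b(\X))$ with
\[
\|\fL u\|_\infty\leq R,\qquad\sup_t\|u(t)\|_\alpha,\ \|\dt u\|_\infty\leq M_1.
\]
In the first case $R=R(F,M,T)$. The constant $M_1>0$ depends only on $M$, $T$, and $\max_{[-R,R]}|F|$.
\end{lemma}
\begin{proof}
Replace $F$ by its $C^1$ extension from $[-R,R]$ which is affine outside this interval. Then Picard's theorem gives a global solution. By mollifying $f$ in time, after extending it by its end values, we may assume $f\in C^1(\Tb,C_b)$. Then $\omega=\dt u$ belongs to $C^1(\Tb,C_b)$ and
\begin{equation}\label{eq:omega}
\dt\omega+b\fL\omega=-\dt f,\qquad b=F'(\fL u).
\end{equation}
If $R\geq M$, Lemma \ref{lem:mp} gives $|F(\fL u)|=|\omega+f|\leq C_1:=\max_{[-M,M]}|F|+(2+T)M$. In the first case it is thus enough to choose $R\geq M$ with $F(-R)<-C_1$ and $F(R)>C_1$.

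In the second case let $v=\fL u$ and $\lambda=\nu(\X)\sup F'$. Then
\[
-\dt v=\fL F(v)+\fL f\leq\lambda\big(\sup\nolimits_xv-v\big)+\|\fL f\|_\infty.
\]
Gronwall's inequality for $e^{\lambda(T-t)}\sup_xv$ gives $v\leq R$, and likewise $v\geq-R$. The remaining bounds follow from the equation and from \eqref{eq:stab} applied to translates of $u$.
\end{proof}

\subsection{The H\"older estimate}

\begin{theorem}\label{thm:hjb}
Assume \textup{(L), (Sec), (A1)}, $F'>0$, and $(f,g)\in\cR_0(\alpha,M)$. Suppose that $F(\R)=\R$ or that \eqref{eq:R} holds, and let $R$ be as in Lemma \ref{lem:bounded}. Then \eqref{eq:hjb} has a classical solution with $|\fL u|\leq R$, and
\begin{equation}\label{eq:holder}
\Omega(t,r):=\sup_x\osc_{[t,t+r]}\dt u(\cdot,x)\leq\frac{Cr^\beta}{T-t}\qquad\text{for }0\leq t<t+r<T.
\end{equation}
Here $C$ and $\beta>0$ depend only on $d,\Lambda,F,\alpha,M,R,T$. Moreover, $\dt u$ and $\fL u$ are $\frac{\alpha\beta}2$-H\"older on $[0,t]\times\X$, with a bound depending only on these quantities and on $t<T$.
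\end{theorem}
\begin{proof}
In Steps 1--4 we assume that $\fL$ is bounded and $f\in C^1(\Tb,C_b)$, and we let $\omega$ and $b$ be as in \eqref{eq:omega}. Choose $0<\kappa\leq1\leq K$ with $\kappa\leq F'\leq K$ on $[-R,R]$, and set
\[
N=12/\alpha,\qquad A=4K/\kappa,\qquad D=A^{4Nd}.
\]
Call $r\leq1$ \emph{good} if $H(\kappa r)\leq DH(4\kappa r)$. Let $r$ be good and $\ell=\kappa r$. By \eqref{eq:H} we may apply Lemma \ref{lem:overlap} with $\varphi=p_\ell$, and then again with $\varphi=p_{s'}$. This gives $c_1=c_1(A,D,\Lambda)>0$ such that
\begin{equation}\label{eq:c1}
\langle p_s,p_{s'}\rangle\geq c_1H(\ell)\qquad\text{for }s,s'\in[\ell,A\ell].
\end{equation}
Fix $\eta\in(0,1)$ with $2C(\kappa,K,\Lambda)\sqrt\eta<c_1$, where $C(\kappa,K,\Lambda)$ comes from Lemma \ref{lem:speed}. In Step 2 we choose $\eps\in(0,\frac16)$ in terms of $\eta$. We then fix $\beta\in(0,\frac14]$ with $A^{8\beta}\leq1+\eps$. The constants $C$ in Steps 1--4 do not depend on $\eps$ or $\beta$.

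\step{1}{A critical scale}
Since $\omega\in C^1(\Tb,C_b)$, the quantity $Q=\sup_{t,r}(T-t)r^{-\beta}\Omega(t,r)$ is finite. We suppose that $Q$ is large, in terms of the constants above, and seek a contradiction. Pick $(t_0,r_0)$ at which the expression is at least $Q/2$, and let $\Omega_0=\Omega(t_0,r_0)\leq2M_1$. Then $r_0^\beta\leq2(T-t_0)\Omega_0/Q$. So $r_0$ is as small as we wish, and we may assume
\begin{equation}\label{eq:small}
r_0^\beta\leq\min\{\eps,\ \Omega_0,\ (T-t_0)/2\}.
\end{equation}
In particular, $\sqrt{r_0}\leq\min\{\eps,\ \eps\Omega_0,\ (T-t_0)/2\}$.

Comparing $\omega$ with a difference quotient of $u$ in time, we find
\begin{equation}\label{eq:interp}
|\omega(t,x)-\omega(t,y)|\leq2\Omega(t,r)+2M_1|x-y|^\alpha/r\qquad\text{for }t+r<T.
\end{equation}
For $t\in[t_0,t_0+\sqrt{r_0}]$ we have $\Omega(t,r_0^2)\leq Qr_0^{2\beta}/(T-t)\leq4\eps\Omega_0$. If $\ell\leq\sqrt{r_0}$, then $|Z_0-x_0|^\alpha\leq2r_0^3(1+|G|)$ by the choice of $N$. For such $t$ and $\ell$, and any $x_0$, \eqref{eq:interp} with $r=r_0^2$ gives
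\begin{equation}\label{eq:blur}
|\omega(t,Z_0)-\omega(t,x_0)|\leq C\eps\Omega_0(1+|G|).
\end{equation}

For $y=(y_1,y_2)\in[-M_1,M_1]^2$ define
\[
\Xi(y)=\frac{(y_1-y_2)^2}{\gamma(y_1)},\qquad\gamma(y_1)=3-\frac{y_1^2}{M_1^2}\in[2,3].
\]
Let $\Theta(r)$ be the supremum of $\Xi(\omega(t_1,x),\omega(t_2,x))$ over $t_1,t_2\in[t_0,t_0+r]$ and $x\in\X$. Then $\Theta$ is non-decreasing and $\Omega(t_0,r)^2/3\leq\Theta(r)\leq\Omega(t_0,r)^2/2$. We claim that
\begin{equation}\label{eq:growth}
\Theta(Ar)\geq(1+\eps)\Theta(r)\qquad\text{if $r$ is good and }r_0\leq r\leq\sqrt{r_0}/A.
\end{equation}

\step{2}{If \eqref{eq:growth} fails, two paths have nearly constant speeds}
Suppose \eqref{eq:growth} fails for some $r$. Choose $t_1,t_2\in[t_0,t_0+r]$ and $x_0$ such that $\bar y_i=\omega(t_i,x_0)$ satisfy $(1+\eps)\Xi(\bar y)\geq\Theta(r)$. With $\bar\delta=\bar y_1-\bar y_2$, we get
\begin{equation}\label{eq:nearmax}
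\Theta(Ar)\leq(1+3\eps)\Xi(\bar y),\qquad\Omega_0\leq\Omega(t_0,Ar)<\tfrac32|\bar\delta|.
\end{equation}
Writing $\delta=y_1-y_2$ and $\lambda=\bar\delta/\gamma(\bar y_1)$, we have the identity
\[
\Xi(y)-\Xi(\bar y)-\nabla\Xi(\bar y)\cdot(y-\bar y)=\frac{\lambda^2(y_1-\bar y_1)^2}{M_1^2}+\frac{(\delta-\lambda\gamma(y_1))^2}{\gamma(y_1)}.
\]
Since $\delta-\bar\delta=(\delta-\lambda\gamma(y_1))+\lambda(\gamma(y_1)-\gamma(\bar y_1))$, it follows that
\begin{equation}\label{eq:convex}
(\delta-\bar\delta)^2+\bar\delta^2|y-\bar y|^2\leq C\big(\Xi(y)-\Xi(\bar y)-\nabla\Xi(\bar y)\cdot(y-\bar y)\big).
\end{equation}
Also $|\nabla\Xi(\bar y)|\leq C|\bar\delta|$.

Let $Z$ be given by \eqref{eq:Z} with $\ell=\kappa r$. Let $\tau^1,\tau^2$ solve \eqref{eq:tau} for \emph{the same path} $Z$, with $\tau^i_0=t_i$. Put $S=3Kr$ and $I=[t_0,t_0+Ar]$. Then $\tau^i_s\in I$ for $s\leq S$, and $\tau^i_S\geq t_0+3r$. Let $W^i_s=\omega(\tau^i_s,Z_s)$. By \eqref{eq:dynkin}, \eqref{eq:omega}, \eqref{eq:blur}, and $r\leq\eps\Omega_0$,
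\[
W_s=\bar y+\mathsf M_s+\mathsf e_s,\qquad\sup_{s\leq S}|\mathsf e_s|\leq C\eps|\bar\delta|(1+|G|),
\]
where $\mathsf M$ is a bounded martingale in $\R^2$ with $\mathsf M_0=0$. We put $y=W_S$ in \eqref{eq:convex} and take expectations. As $\Xi(W_S)\leq\Theta(Ar)$, the right side is then at most $C\eps\bar\delta^2$ by \eqref{eq:nearmax}. Doob's inequality yields
\[
\E\sup_{s\leq S}|W^1_s-W^2_s-\bar\delta|^2\leq C\eps\bar\delta^2,\qquad\E\sup_{s\leq S}|W_s-\bar y|^2\leq C\eps.
\]
Now $b=(F'\circ F^{-1})(-\omega-f)$, and $F'\circ F^{-1}$ is uniformly continuous on $F([-R,R])$. Furthermore,
\[
|f(\tau^i_s,Z_s)-f(t_i,x_0)|\leq M(Ar+|Z_s-x_0|^\alpha).
\]
The supremum of the right side over $s\leq S$ is small in probability, by \eqref{eq:exit} and $r\leq\eps$. Let $b_i=b(t_i,x_0)$. We can therefore fix $\eps$, depending only on the quantities in the statement, such that with probability at least $1-\eta$,
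\begin{equation}\label{eq:flat}
|W^1_s-W^2_s-\bar\delta|\leq\tfrac14|\bar\delta|,\qquad|b(\tau^i_s,Z_s)-b_i|\leq\eta\qquad\text{for }s\leq S,\ i=1,2.
\end{equation}

\step{3}{The laws of the two paths overlap}
Exchanging the indices if necessary, we may assume $\bar\delta>0$. Define closed subsets of $[t_0,t_0+3r]\times\X$ by
\begin{align*}
E_1&=\big\{|b-b_1|\leq\eta,\ \ \omega(t,x)\geq\min\nolimits_I\omega(\cdot,x)+\tfrac34\bar\delta\big\},\\
E_2&=\big\{|b-b_2|\leq\eta,\ \ \omega(t,x)\leq\max\nolimits_I\omega(\cdot,x)-\tfrac34\bar\delta\big\}.
\end{align*}
They are disjoint by \eqref{eq:nearmax}. By \eqref{eq:flat}, Lemma \ref{lem:speed} applies to each $(\tau^i,b_i,E_i)$. Let $q_i(t)=p_{b_i(t-t_i)}$, and note that $b_i(t-t_i)\in[\ell,A\ell]$ for $t\in J$. Using \eqref{eq:c1}, we obtain
\[
c_1rH(\ell)\leq\iint_{J\times\X}q_1q_2\leq\sum_{i=1}^2\iint_{(J\times\X)\setminus E_i}q_1q_2\leq2C(\kappa,K,\Lambda)\sqrt\eta\,rH(\ell).
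\]
This contradicts the choice of $\eta$ and proves \eqref{eq:growth}.

\step{4}{Most scales are good}
Let $r_j=A^jr_0$, and define $n$ by $r_n\leq\sqrt{r_0}<r_{n+1}$. Let $k$ be the number of $j<n$ for which $r_j$ is not good. Since $A\geq4$ and $H$ is decreasing, \eqref{eq:poly} gives
\[
D^k\leq H(\kappa r_0)/H(\kappa r_n)\leq Cr_0^{-Nd/2}\leq CA^{(n+1)Nd}.
\]
Thus $k\leq n/4+C$. As $Q$ is large, so is $n$, and $k\leq n/2$. By \eqref{eq:growth}, $\Theta(r_n)\geq(1+\eps)^{n/2}\Theta(r_0)$. On the other hand, $\Omega(t_0,r_n)\leq2A^{n\beta}\Omega_0$ by the choice of $(t_0,r_0)$, so
\[
\Theta(r_n)\leq6A^{2n\beta}\Theta(r_0)\leq6(1+\eps)^{n/4}\Theta(r_0).
\]
This is impossible for large $n$. Hence $Q$ is bounded, which is \eqref{eq:holder}.

\step{5}{General operators}
Taking $r=|x-y|^{\alpha/2}$ in \eqref{eq:interp} gives the H\"older bound for $\omega$ in $x$. The bound for $\fL u=F^{-1}(-\omega-f)$ follows. In the general case, let $u_n$ solve \eqref{eq:hjb} with $\fL_n$ and with $f$ mollified in time. All the estimates are uniform in $n$. Along a subsequence, $u_n\to u$ locally uniformly on $\Tb\times\X$, while $\dt u_n$ and $\fL_nu_n$ converge locally uniformly on $[0,T)\times\X$. The limits are $\dt u$ and $\fL u$, because $\fL_n^*\varphi\to\fL^*\varphi$ in $L^1$ for $\varphi\in C_c^\infty$.
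\end{proof}

\subsection{Convex Hamiltonians}\label{sec:convex}
Here we assume only (L), (A1), (A2). Let
\[
F_n(z)=(F*\varrho_{1/n})(z)+z/n.
\]
These functions are smooth and convex, $F_n'>0$, and $F_n\to F$ in $C^1_{\rm loc}$. Let $(f_n,g_n)\in\cR_1(\alpha,M)$ satisfy \eqref{eq:R} and converge uniformly to $(f,g)$. Let $u_n$ be the solution from Lemma \ref{lem:bounded} for $(\fL_n,F_n,f_n,g_n)$, and put
\[
v_n=\fL_nu_n,\qquad h_n=F_n(v_n),\qquad b_n=F_n'(v_n).
\]
Then $|v_n|\leq R$, and $b_n\leq K$ for some $K\geq1$. If $F$ takes the same value at two points, then $F'$ vanishes at both. Hence $F'=\Psi\circ F$ on $[-R,R]$ for a bounded, continuous, non-decreasing function $\Psi$ on $\R$. It follows that
\begin{equation}\label{eq:Psi}
b_n-\Psi(h_n)\to0\quad\text{uniformly.}
\end{equation}

\begin{proposition}\label{prop:limit}
There is $C_0\geq1$ such that $\dt h_n\leq C_0-1$ for all $n$. The functions $u_n$ converge locally uniformly to the smallest strong solution $u$ of \eqref{eq:hjb}. There are functions $h^-\leq h^+$ from $\T\times\X$ to $F([-R,R])$, lower and upper semicontinuous respectively, which equal $F(\fL u)$ a.e.\ and satisfy
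\begin{gather}
h^-(t,x)\leq\liminf h_n(t_n,x_n)\leq\limsup h_n(t_n,x_n)\leq h^+(t,x),\label{eq:relax}\\
h^+(t+\sigma,x)\leq h^-(t,x)+C_0\sigma\label{eq:mono}
\end{gather}
whenever $(t_n,x_n)\to(t,x)$ and $0<\sigma<T-t$.
\end{proposition}
\begin{proof}
\step{1}{Semiconvexity in time}
For this estimate we may assume $f_n\in C^1(\Tb,C_b)$, and we drop the index $n$. Let $y=-\dt v=\fL(h+f)$ and $z=-\dt h=by$. Differentiation gives
\begin{equation}\label{eq:z}
\dt z+b\fL z+F''(v)y^2=b\,\dt\fL f.
\end{equation}
By convexity $\fL F(v)\geq b\fL v$, so $z(T)\geq-(K^2+K)M$. Lemma \ref{lem:mp} then gives $z\geq-(K^2+K+KT)M$.

\step{2}{The limit}
By Lemma \ref{lem:bounded}, a subsequence of $u_n$ converges locally uniformly to some $u$. Then $w_n=u_n+\int_0^tf_n$ converges to $w=u+\int_0^tf$. We have $\dt w_n=-h_n$, so $w_n+C_0t^2/2$ and $w+C_0t^2/2$ are convex in $t$. Let $-h^+$ and $-h^-$ be the left and right time derivatives of $w$. Their semicontinuity, \eqref{eq:relax}, and \eqref{eq:mono} follow from the monotonicity of difference quotients of convex functions. Also $h^+=h^-$ a.e.

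Thus $F(v_n)\to h^+$ a.e., so the distance from $v_n$ to the interval $F^{-1}(h^+)\cap[-R,R]$ tends to zero a.e. Since $v_n\to\fL u$ weakly-$*$ in $L^\infty$, we get $F(\fL u)=h^+$ a.e. Hence $u$ is a strong solution.

\step{3}{Minimality}
Let $\tilde u$ be any strong solution. By Jensen's inequality, $-\dt\tilde u^\eps\geq F(\fL\tilde u^\eps)+f^\eps$. We have $F_n(\fL_n\tilde u^\eps)\to F(\fL\tilde u^\eps)$ uniformly as $n\to\infty$. Moreover, $f^\eps\to f$ and $\tilde u^\eps(T-\eps)\to g$ uniformly as $\eps\to0$. We compare $u_n$ with $\tilde u^\eps$ on $[0,T-\eps]$ by Lemma \ref{lem:mp}, and let $n\to\infty$ and then $\eps\to0$. This gives $u\leq\tilde u$. In particular, the whole sequence converges.
\end{proof}

\begin{proposition}\label{prop:kink}
If \textup{(Sec)} holds, then $h^+=h^-$ everywhere in $\T\times\X$.
\end{proposition}
\begin{proof}
Suppose $h^+-h^-=4\delta>0$ at $(\bar t,x_0)$. In this proof $h^\pm$ denote the values at this point. Since $h^+>\inf F$, we have $b_1:=\Psi(h^+)>0$. Let $N=12/\alpha$ and $D=4^{Nd}$. Fix $\kappa\in(0,\min\{1,b_1\}]$ with $4R\kappa/\delta<1/(2D)$.

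By \eqref{eq:poly} there are arbitrarily small $\ell$ with $H(\ell)<DH(4\ell)$. By dominated convergence, each such $\ell$ has the same property for $\fL_n$ when $n$ is large. We let $\ell=\kappa r\to0$ through these values. At the same time we let $n\to\infty$, so fast that this property holds for $\fL_n$ and $\sup_t|w_n-w|(t,x_0)=o(r)$. From now on $Z$, $p_s$, and $H=H(\ell)$ refer to $\fL_n$. Since $\E|Z_0-x_0|^\alpha=o(r)$, we have
\begin{equation}\label{eq:wn}
\sup_t|\E w_n(t,Z_0)-w(t,x_0)|=o(r).
\end{equation}

\step{1}{A path starting before $\bar t$ carries the value $h^+$}
Let $t_0=t_1=\bar t-r$, and let $\tau$ solve \eqref{eq:tau} with $b_n$. Let $\theta\leq3Kr$ be the time at which $\tau$ reaches $t_0+3r$, and put $W_s=h_n(\tau_s,Z_s)$. As $\dt h_n+b_n\fL_nh_n=-b_n\fL_nf_n$, the process $W$ on $[0,\theta]$ is a bounded martingale up to an error $O(r)$. By $\dt h_n\leq C_0$ and \eqref{eq:wn},
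\[
\E W_0\geq r^{-1}\E[w_n(t_0,Z_0)-w_n(\bar t,Z_0)]-C_0r=h^++o(1).
\]
By \eqref{eq:relax} and \eqref{eq:exit}, $\E(W_\theta-h^+)^+\to0$. Hence $\E|W_\theta-h^+|\to0$, and Doob's inequality shows that $\sup_{s\leq\theta}|W_s-h^+|\to0$ in probability. In view of \eqref{eq:Psi}, for each fixed $\eta>0$ Lemma \ref{lem:speed} eventually applies with
\[
E=\{t_0\leq t\leq t_0+3r,\ |b_n-b_1|\leq\eta,\ h_n\geq h^+-\delta\}.
\]

\step{2}{The value $h^-$ spreads}
Let $\bar h=r^{-1}(w_n(\bar t)-w_n(\bar t+r))$ be the mean of $h_n$ over $[\bar t,\bar t+r]$. Since $|\fL_n\bar h|\leq4R/r$, Dynkin's formula and \eqref{eq:wn} give $\E\bar h(Z_\ell)\leq h^-+4R\kappa+o(1)$. By \eqref{eq:relax}, $\E(h^--\bar h(Z_\ell))^+\to0$. Let $U=\{\bar h\leq h^-+\delta\}$. By Markov's inequality, eventually $\PP(Z_\ell\notin U)\leq1/(2D)$. Then $\langle p_\ell,p_\ell\mathbf 1_U\rangle\geq H/(2D)$ by \eqref{eq:H}.

On $J\times U$ we have $h_n\leq\bar h+2C_0r<h^+-\delta$, so this set does not meet $E$. We apply Lemma \ref{lem:overlap} with $\varphi=p_\ell\mathbf 1_U$ and $A=3K/\kappa$, and Lemma \ref{lem:speed} with $\phi=p_\ell$. This gives
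\[
c_0rH\leq\iint_{J\times U}q\,p_\ell\,dx\,dt\leq C\sqrt\eta\,rH.
\]
As $c_0$ and $C$ do not depend on $\eta$, we have a contradiction.
\end{proof}

The last result of this section replaces Fokker--Planck uniqueness when (Sec) fails.

\begin{proposition}\label{prop:gateaux}
Let $F'$ be positive and locally Lipschitz, $(f,g)\in\cR_1(\alpha,M)$, and $\phi\in C_c^\infty(\T\times\X)$. Let $u^\lambda$ be the smallest strong solution of \eqref{eq:hjb} with data $(f+\lambda\phi,g)$. Then the functions
\[
\Delta_\lambda=\lambda^{-1}(u^\lambda+u^{-\lambda}-2u^0)(0,\cdot)
\]
are uniformly bounded and tend to $0$ in $L^1_{\rm loc}(\X)$ as $\lambda\downarrow0$.
\end{proposition}
\begin{proof}
Let $f_n$ be mollifications of $f$ in time. Consider the approximations above with data $(f_n+\lambda\phi,g)$, $|\lambda|\leq1$, and drop the index $n$. They depend smoothly on $\lambda$, and $C^{-1}\leq b\leq K$ and $0\leq F''(v)\leq C$. All constants are independent of $n$ and $\lambda$. With $y,z$ as in \eqref{eq:z}, let
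\[
\bar z=z+C_0\geq1,\qquad\mathcal A=\dt+b\fL+F''(v)z/b^2.
\]
Equation \eqref{eq:z} says that $\mathcal Az=b\,\dt\fL f$. Hence $\mathcal A\bar z\leq C\bar z$. Differentiating $\dt h+b\fL(h+f+\lambda\phi)=0$ in $\lambda$ gives
\[
\mathcal A\,\partial_\lambda h=-b\fL\phi,\qquad\partial_\lambda h(T)=0.
\]
Comparison with $e^{C'(T-t)}\bar z$ for large $C'$, by Lemma \ref{lem:mp}, yields $|\partial_\lambda h|\leq C\bar z$. Therefore
\[
0\leq-(\dt+b\fL)\partial_\lambda^2u=F''(v)(\partial_\lambda v)^2\leq C\big(F''(v)y^2+1\big).
\]
By \eqref{eq:z} and Lemma \ref{lem:mp}, $0\leq\partial_\lambda^2u\leq C\bar z$. Since $y$ is bounded below, $\bar z\leq Ky+C$. Finally, $y=\fL(h+f+\lambda\phi)$, and $h$ is bounded. So for $0\leq\varphi\in C_c^\infty(\X)$,
\[
\int\partial_\lambda^2u(0,x)\,\varphi(x)\,dx\leq C\big(\|\varphi\|_{L^1}+\|\fL^*\varphi\|_{L^1}\big).
\]
We integrate twice in $\lambda$ and let $n\to\infty$. This gives $\Delta_\lambda\geq0$ and $\int\Delta_\lambda\varphi\,dx\leq C_\varphi\lambda$. The bound $\Delta_\lambda\leq2T\|\phi\|_\infty$ follows from \eqref{eq:stab} for the approximations.
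\end{proof}

\section{Fokker--Planck equations}\label{sec:fp}

Under (L) and (A3), problem \eqref{eq:fp} has a very weak solution for every non-negative $b\in C_b(\T\times\X)$ \cite[Theorem 6.6]{CJK}. We prove uniqueness by duality. As Schauder estimates are not available, we solve the dual equation in $L^p$ and use a commutator estimate in the spirit of \cite{DL}.

\begin{theorem}\label{thm:fp}
Assume \textup{(L), (Sec), (A3)}. Let $b$ be bounded with $\inf b>0$, and H\"older continuous on $[0,t]\times\X$ for every $t<T$. Then \eqref{eq:fp} has exactly one very weak solution.
\end{theorem}

We use the theorem of Sobolevskii and Tanabe \cite[Chapter 5, Theorem 6.1]{Pazy}. Let $\mathcal A(t)$, $t\in[0,t_0]$, be closed operators in a Banach space $Y$ with a common dense domain $Y_1$. Suppose that $t\mapsto\mathcal A(t)$ is H\"older continuous in the norm of operators $Y_1\to Y$, and that $\|(\lambda-\mathcal A(t))^{-1}\|\leq C/(1+|\lambda|)$ for $\Re\lambda\geq\lambda_0$, uniformly in $t$. Then for $\varphi\in Y_1$ the problem $w'=\mathcal A(t)w$, $w(0)=\varphi$, has a solution in $C([0,t_0],Y)\cap C^1((0,t_0],Y)$ which is bounded in $Y_1$.

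\begin{proof}[Proof of Theorem \ref{thm:fp}]
Fix $t_0\in\T$. Let $\beta$ be a H\"older exponent of $b$ on $[0,t_0]\times\X$, and fix a finite $p>\max\{2,d/\beta\}$. We regard $\fL$ as the generator of its semigroup on complex $L^p(\X)$, and put $\mathcal A_0=\fL-1$.

\step{1}{The dual equation}
By (Sec), $e^{\zeta\mathcal A_0}$ is a contraction on $L^2$ for $|\arg\zeta|\leq\arctan(1/\Lambda)$. For $\zeta>0$ it is a contraction on $L^{2p}$. By Stein's interpolation theorem \cite{Stein}, it is a holomorphic contraction semigroup on $L^p$ in a smaller sector. So there is $\vartheta_0\in(0,\pi/2)$ such that
\[
\Re\Big(e^{i\vartheta}\int(\mathcal A_0w)\,\overline w\,|w|^{p-2}\,dx\Big)\leq0\qquad\text{for }|\vartheta|\leq\vartheta_0,\ w\in\operatorname{Dom}\fL.
\]
The same inequality says that $e^{i\vartheta}b(t)\mathcal A_0$ is dissipative in $L^p(dx/b(t,x))$, whose norm is equivalent to that of $L^p$. Given $\lambda\neq0$ with $\Re\lambda\geq0$, choose $\vartheta$ with $\Re(e^{i\vartheta}\lambda)\geq|\lambda|\sin\vartheta_0$. We obtain
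\[
|\lambda|\,\|w\|_{L^p}+\|\mathcal A_0w\|_{L^p}\leq C\|(\lambda-b(t)\mathcal A_0)w\|_{L^p}.
\]
The estimate holds uniformly for the coefficients $1-s+sb(t)$, $s\in[0,1]$. Hence $\lambda-b(t)\mathcal A_0$ is invertible, by the method of continuity. The bounded perturbations $b(t)\fL=b(t)\mathcal A_0+b(t)$ therefore satisfy the assumptions of the Sobolevskii--Tanabe theorem. Reversing time, for $\varphi\in C_c^\infty(\X)$ we find $w$ with
\[
\dt w+b\fL w=0\ \text{ on }[0,t_0),\qquad w(t_0)=\varphi,\qquad\sup_t\|\fL w(t)\|_{L^p}<\infty.
\]

\step{2}{Duality}
Let $w_\eps=w*\varrho_\eps$, mollified in $x$ only. By H\"older's inequality,
\[
|\dt w_\eps+b\fL w_\eps|=\Big|\int\big(b(t,x)-b(t,y)\big)\fL w(t,y)\,\varrho_\eps(x-y)\,dy\Big|\leq C\eps^{\beta-d/p}.
\]
By Lemma \ref{lem:SK}, $w_\eps$ is a test function on $[0,t]$ for $t<t_0$. Letting $t\uparrow t_0$, we see that any two solutions satisfy $|(m_1-m_2)(t_0)[\varphi*\varrho_\eps]|\leq C\eps^{\beta-d/p}$. Now let $\eps\to0$.
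\end{proof}

\section{The mean field game system}\label{sec:mfg}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm:A}\,\textup{(\textit{i})}]
We follow the fixed point scheme of \cite[Theorem 7.5]{CJK}. Under either hypothesis, the constant $R$ in Theorem \ref{thm:hjb} can be taken the same for all data in $\bigcup_K\mathcal D_K$. Fix $K=\max_{[-R,R]}F'$. For $\mu\in\cS_K$, let $u$ be the solution given by Theorem \ref{thm:hjb} for the data $(\cF(\mu),\cG(\mu(T)))$. Let $\mathcal K(\mu)$ be the set of solutions of \eqref{eq:fp} with $b=F'(\fL u)$. It is a non-empty convex subset of $\cS_K$.

Suppose that $\mu_n\to\mu$ and $\mathcal K(\mu_n)\ni m_n\to m$. By (A4) and \eqref{eq:stab}, $u_n\to u$ uniformly. By the uniform H\"older bound, $\fL u_n\to\fL u$ locally uniformly on $[0,T)\times\X$. Using tightness, we pass to the limit in \eqref{eq:weak} and find $m\in\mathcal K(\mu)$. Thus $\mathcal K$ has a closed graph and non-empty convex values, and acts on a compact convex subset of a normed space. By the Kakutani--Glicksberg--Fan theorem \cite[\S7, Theorem 8.4]{GD} it has a fixed point, which gives a solution.
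\end{proof}

Let $F^*$ be the Legendre--Fenchel transform of a convex $F\in C^1$, and set
\[
\cB(\zeta,z)=F(z)+F^*(\zeta)-\zeta z.
\]
Then $\cB\geq0$, with equality only if $\zeta=F'(z)$, and
\begin{equation}\label{eq:B}
\cB(F'(z'),z)=\int_{z'}^z\big(F'(y)-F'(z')\big)\,dy\leq|z-z'|\,|F'(z)-F'(z')|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}\,\textup{(\textit{i})}]
\step{1}{Approximation}
Every bounded operator satisfies (Sec). So Theorem \ref{thm:A}\,(\textit{i}) gives solutions $(u_n,m_n)$ of \eqref{eq:mfg} for $(\fL_n,F_n)$, with $|\fL_nu_n|\leq R$. All $m_n$ lie in one set $\cS_K$, and we may assume that $m_n\to m$. By (A4) and (R$''$) we are in the setting of Section \ref{sec:convex}, with $(f,g)=(\cF(m),\cG(m(T)))$. Let $b^\pm=\Psi(h^\pm)$ and $b=b^+$, so that $b=F'(\fL u)$ a.e. We regard $m_n$ and $m$ as measures on $\T\times\X$.

\step{2}{We show that $b^+=b^-$ holds $m$-a.e}
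Let $\delta>0$, and let $\Gamma$ be a compact subset of $\{b^+-b^-\geq\delta\}$. By \eqref{eq:mono}, for all small $\sigma>0$ we have $b^-(t-\sigma,x)-b^+(t+\sigma,x)>\delta/2$ on $\Gamma$. By \eqref{eq:relax}, \eqref{eq:Psi}, and compactness, there is an open set $O$ with $\Gamma\subset O\subset(\sigma,T-\sigma)\times\X$ such that
\[
b_n(t-\sigma,x)-b_n(t+\sigma,x)>\delta/2\qquad\text{on $O$, for all large $n$.}
\]
Let $\cB_n^\pm=\cB(b_n(t,x),v_n(t\pm\sigma,x))$, computed with $F_n$. The functions $F_n'$ are equicontinuous on $[-R,R]$. Hence the integral formula in \eqref{eq:B} gives $\cB_n^++\cB_n^-\geq c_\delta>0$ on $O$, with $c_\delta$ independent of $n$ and $\sigma$.

The functions $\phi^\pm=u_n(\cdot\pm\sigma)-u_n$ are $O(\sigma)$, and $\dt\phi^\pm+b_n\fL_n\phi^\pm=-\cB_n^\pm+O(\sigma)$. They are admissible in \eqref{eq:weak}, by mollification, because $\fL_n$ is bounded. Testing on $[\sigma,T-\sigma]$ gives $c_\delta m_n(O)\leq C\sigma$. Therefore
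\[
m(\Gamma)\leq\liminf m_n(O)\leq C\sigma/c_\delta,
\]
and so $m(\Gamma)=0$.

\step{3}{Passing to the limit}
At every point $(t,x)$ where $b^+=b^-$, the function $b$ is continuous, and $b_n(t_n,x_n)\to b(t,x)$ whenever $(t_n,x_n)\to(t,x)$. By Step 2 and the extended continuous mapping theorem, $b_nm_n\to bm$ weakly on each $(0,t)\times\X$. Since $\fL_n\phi\to\fL\phi$ uniformly for test functions, $m$ solves \eqref{eq:fp}. Under (Sec), Proposition \ref{prop:kink} shows that $b$ and $\dt u=-h^+-f$ are continuous.
\end{proof}

\subsection{Uniqueness}
We use the Lasry--Lions argument \cite{LL}, with the observation of \cite[Theorem 7.7]{CJK} that strict convexity is not needed. Define the payoff
\[
\cJ(f,g;m,b)=m(T)[g]+\int_0^Tm[f-F^*(b)]\,dt.
\]

\begin{lemma}\label{lem:verif}
Assume \textup{(L), (A1), (A2)}. Let $u$ be a strong solution of \eqref{eq:hjb} with $(f,g)\in\cR_0(\alpha,M)$. Let $m$ solve \eqref{eq:fp}, where $b\in F'([-R',R'])$ holds $m$-a.e.\ for some $R'$. Then
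\[
\cJ(f,g;m,b)\leq m_0[u(0)].
\]
Equality holds if $b=F'(\fL u)$ a.e.\ and $b$ is continuous $m$-a.e. Conversely, if equality holds and $\fL u$ is continuous, then $b=F'(\fL u)$ holds $m$-a.e.
\end{lemma}
\begin{proof}
Let $\cB_\eps(t,x)=[\cB(\zeta,\fL u)]^\eps(t,x)$, evaluated at $\zeta=b(t,x)$. These functions are non-negative and uniformly bounded $m$-a.e., and
\[
\dt u^\eps+b\fL u^\eps=F^*(b)-f^\eps-\cB_\eps.
\]
Testing with $u^\eps$ on $[0,T-\eps]$, we get
\[
m_0[u(0)]-\cJ(f,g;m,b)=\lim_{\eps\to0}\int_0^{T-\eps}m[\cB_\eps]\,dt.
\]
If $b=F'(\fL u)$ a.e., then $\cB_\eps\to0$ at the continuity points of $b$, by \eqref{eq:B}. If $\fL u$ is continuous, then $\cB_\eps\to\cB(b,\fL u)$. All claims follow.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A}\,\textup{(\textit{ii})} and \ref{thm:B}\,\textup{(\textit{ii})}]
Let $(u_i,m_i)$, $i=1,2$, be two solutions, with feedbacks $b_i$ and data $(f_i,g_i)$. By Lemma \ref{lem:SK}, the data lie in some $\mathcal D_K$. In the setting of Theorem \ref{thm:A}, \eqref{eq:stab} shows that $u_i$ is the solution from Theorem \ref{thm:hjb}, so it is also a strong solution. In both settings $m_i$ determines $u_i$, and it suffices to prove that $m_1=m_2$.

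Let $\cJ_{ij}=\cJ(f_i,g_i;m_j,b_j)$. By Lemma \ref{lem:verif}, $\cJ_{ij}\leq\cJ_{ii}=m_0[u_i(0)]$. On the other hand, by (A5),
\begin{multline*}
(\cJ_{11}-\cJ_{12})+(\cJ_{22}-\cJ_{21})\\
=(m_1-m_2)(T)[g_1-g_2]+\int_0^T(m_1-m_2)[f_1-f_2]\,dt\leq0.
\end{multline*}
Hence $\cJ_{12}=\cJ_{11}$, and the last integral vanishes. If $\cF$ is strictly monotone, we are done.

In the setting of Theorem \ref{thm:A}, Lemma \ref{lem:verif} now shows that $b_2=b_1$ holds $m_2$-a.e. Thus $m_1$ and $m_2$ both solve \eqref{eq:fp} with the coefficient $b_1$. By Theorem \ref{thm:hjb}, this coefficient satisfies the assumptions of Theorem \ref{thm:fp}. So $m_1=m_2$.

In the remaining case of Theorem \ref{thm:B}, take $\phi\in C_c^\infty(\T\times\X)$, and let $u^\lambda$ be as in Proposition \ref{prop:gateaux} for $(f_1,g_1)$. Then $u^0=u_1$, and Lemma \ref{lem:verif} gives
\[
m_0[u^\lambda(0)]\geq\cJ_{11}+\lambda\int_0^Tm_1[\phi]\,dt,\qquad m_0[u^{-\lambda}(0)]\geq\cJ_{12}-\lambda\int_0^Tm_2[\phi]\,dt.
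\]
Adding these, we get $\int_0^T(m_1-m_2)[\phi]\,dt\leq m_0[\Delta_\lambda]$. The right side tends to $0$, because $m_0$ is absolutely continuous. As $\phi$ is arbitrary, $m_1=m_2$.
\end{proof}

\appendix
\section{Counterexamples}\label{app}

We prove Theorem \ref{thm:C}. The three constructions adapt known phenomena: the jump of the enthalpy in the Stefan problem, Girsanov's example of non-uniqueness \cite{Girsanov}, and shocks under weak nonlocal diffusion \cite{ADV}. In part (\textit{i}), let $z_0$ be the largest zero of $F'$. After moving a constant from $F$ to $f$, we may assume that $F=0$ on $(-\infty,z_0]$.

\begin{proof}[Non-existence in part \textup{(\textit{i})}]
Let $f=0$, $\rho=|z_0|+1$, and $g=\rho k^{-2}\cos(kx_1)$. Suppose that $(u,m)$ is a solution. By \eqref{eq:stab} for translates, $u$ depends only on $(t,x_1)$ and has period $2\pi/k$. Put $w(t)=u(T-t)-g$ and $v=w''+g''$. Then $v$ is continuous, $\dt w=F(v)$, and $w(0)=0$.

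In the open set $\{v<z_0\}$ we have $\dt w=0$, so $v$ is locally independent of $t$ there. By continuity, this set equals $\T\times O$ for an open set $O$, and on it $w=0$ and $v=g''$. Since $v(t)\to g''$ in distributions as $t\to0$, the set $O$ is non-empty. Thus $w(t)$ is periodic, has a zero, and satisfies $w''\geq-2\rho$. It follows that $w\leq\rho\pi^2/k^2$.

The mean of $(v-z_0)^+=v-z_0+(z_0-g'')\mathbf 1_O$ over a period equals that of $(g''-z_0)\mathbf 1_{O^c}$. The latter function is the distributional limit of $(v-z_0)^+$ as $t\to0$, so it is non-negative and equals $(g''-z_0)^+$ a.e. Its mean $c_2$ is positive and independent of $k$. By Jensen's inequality, the mean of $w(T)$ is at least $TF(z_0+c_2)>0$. This is a contradiction for large $k$.
\end{proof}

\begin{proof}[Non-uniqueness in part \textup{(\textit{i})}]
Choose a smooth $\varphi\geq0$ equal to $|x|^2$ on $B_1$ and to $F(0)$ outside $B_2$. On $\overline{B_2}$ define $v\geq z_0$ by $F(v)=\varphi$. Extend $v$ continuously, with compact support and with values in $[0,z_0^+]$ outside $B_2$. Then $F(v)=\varphi$ on $\R^3$. Let $g$ be the Newtonian potential with $\Delta g=v$; it is bounded and Lipschitz. With $f=-\varphi$, the function $u(t)=g$ is a classical solution of \eqref{eq:hjb}.

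Let $m_0=\delta_0$ and $b=F'(v)$. Since $b(0)=0$, the curve $m(t)=\delta_0$ solves \eqref{eq:fp}. To construct a second solution, let $\tau_s=\int_0^sb(X_{s'})^{-1}\,ds'$. On $B_1$ the function $v$ is radial and $b\,v'(r)=2r$. So the expectation of $\tau$ at the exit time from $B_1$ is at most
\[
\int_{B_1}\frac{dx}{4\pi|x|\,b(x)}=\int_0^1\frac{r\,dr}{b(r)}=\frac{v(1)-z_0}2<\infty.
\]
Hence $s^*=\inf\{s:\tau_s=\infty\}$ is positive a.s. By continuity, $b(X_{s^*})=0$ if $s^*<\infty$. The bounded stopping times $\theta_t=\inf\{s:\tau_s>t\}$ are therefore positive for $t>0$ and satisfy $\theta_t=\int_0^tb(X_{\theta_{t'}})\,dt'$. By Dynkin's formula, the law of $X_{\theta_t}$ solves \eqref{eq:fp}. It is not identically $\delta_0$, since otherwise $\theta$ would vanish.
\end{proof}

\begin{proof}[Proof of part \textup{(\textit{ii})}]
We may assume $F(0)=0$. Take $f=0$ and $g=k^{-1}\cos(ky)$, where $y=e\cdot x$, and suppose that $(u,m)$ is a solution. By \eqref{eq:stab}, $u$ depends only on $(t,y)$, and it is $1$-Lipschitz and $2\pi/k$-periodic in $y$. By assumption,
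\[
\fL u=c_e\partial_yu+\int\big(u(\cdot+z)-u\big)\,\mu(dz),\qquad c_e\neq0,\quad\int(1\wedge|z|)\,\mu(dz)<\infty.
\]
The integral term is continuous and bounded by $\int\min\{|z|,\pi/k\}\,\mu(dz)$. Thus $u$ is $C^1$, and $|\dt u+F(c_e\partial_yu)|\leq\eps_k$, where $\eps_k\to0$ as $k\to\infty$. Since $\partial_yu=0$ at minimum points,
\[
\min_yu(T-t,y)\leq-1/k+\eps_kt.
\]
On the other hand, $\dt u+\zeta c_e\partial_yu\leq F^*(\zeta)+\eps_k$ for every $\zeta$, so
\[
u(T-t,y)\geq g(y+c_e\zeta t)-t\big(F^*(\zeta)+\eps_k\big).
\]
Take $t=\lambda/k$. For each $y$ there is $\zeta$ with $|\zeta-F'(0)|\leq\pi/(|c_e|\lambda)$ and $g(y+c_e\zeta t)=1/k$. By strict convexity of $F$, we have $F^*(\zeta)=o(|\zeta-F'(0)|)$ as $\zeta\to F'(0)$. So we can fix $\lambda$ such that $\lambda F^*(\zeta)\leq1$ for all these $\zeta$. The two bounds then give $2\lambda\eps_k\geq1$ whenever $\lambda/k<T$. This is false for large $k$.
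\end{proof}

\end{document}
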